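\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scriptM}{\mathcal{M}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}

\title[Endpoint estimates for restricted X-ray transforms]{Endpoint mixed-norm estimates for the X-ray transform restricted to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the endpoint strong type mixed-norm estimate for the X-ray transform restricted to a polynomial curve with affine arclength, in every dimension $d\geq3$. This settles a conjecture of Dendrinos and Stovall and is new even for the moment curve. The estimate holds with the best inner Lorentz exponent and the best dependence on the degree. It extends, uniformly, to all $C^{d-1}$ curves satisfying a sign condition on their Wronskians.
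\end{abstract}

\maketitle

\section{Introduction} \label{S:Introduction}

Let $d\geq3$, let $I\subset\R$ be an interval, and let $P:I\to\R^{d-1}$ be a curve of class $C^{d-1}$. Integration over the lines in $\R^d$ with directions $(1,P(t))$ defines the restricted X-ray transform
$$
X^Pf(t,y)=\int_\R f(s,y+sP(t))\,ds,\qquad (t,y)\in I\times\R^{d-1}.
$$
As in the Kakeya problem, one measures this function first in the position $y$ and then in the direction $t$. The appropriate measure on directions is the affine arclength
$$
d\lambda(t)=|L_P(t)|^{\frac2{d(d-1)}}\,dt,\qquad L_P=\det(P',\ldots,P^{(d-1)}),
$$
which does not depend on the parametrization and gives little weight to the places where the curve is flat. We write
$$
\|g\|_{L^q(L^r;d\lambda)}=\Bigl(\int_I\|g(t,\cdot)\|_{L^r(\R^{d-1})}^q\,d\lambda(t)\Bigr)^{\frac1q},
$$
and similarly when $L^r$ is replaced by a Lorentz space $L^{r,a}$.

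For polynomial $P$, Dendrinos and Stovall \cite{DS12} conjectured that $X^P$ maps $L^p$ into $L^q(L^r;d\lambda)$ for $(p^{-1},q^{-1},r^{-1})$ on a certain closed line segment. They proved this at every point except one end of the segment, where they obtained a restricted weak type inequality. In this article we prove the strong type inequality at that point. The argument does not require $P$ to be a polynomial.

\section{Background and statement of results} \label{S:Background}

The model case is the moment curve $P_0(t)=(t,\ldots,t^{d-1})$. Erdo\u{g}an \cite{Erdogan} showed that a localized $L^p\to L^q(L^r)$ bound for $X^{P_0}$ requires
\begin{gather}
\label{E:pqr1} dp^{-1}\leq(d-1)r^{-1}+1,\\
\label{E:pqr2} d(d-1)p^{-1}\leq2q^{-1}+d(d-1)r^{-1},\\
\label{E:pqr3} (d-2)(d+1)p^{-1}\leq d(d-1)r^{-1},
\end{gather}
and these conditions have been conjectured to be sufficient. The triples that satisfy \eqref{E:pqr3}, and satisfy \eqref{E:pqr1} and \eqref{E:pqr2} with equality, are
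$$
(p_\theta^{-1},q_\theta^{-1},r_\theta^{-1})=(1-\theta)(1,0,1)+\theta\Bigl(\frac d{d+2},\frac d{d+2},\frac{d^2-d-2}{d^2+d-2}\Bigr),\qquad0\leq\theta\leq1.
$$
Note that $p_1=q_1<r_1$.

\begin{conjecture}[{\cite[Conjecture 2.1]{DS12}}] \label{conjecture}
If $P:\R\to\R^{d-1}$ is a polynomial of degree $N$ and $0\leq\theta\leq1$, then $X^P$ maps $L^{p_\theta}$ into $L^{q_\theta}(L^{r_\theta};d\lambda)$, with a bound depending only on $d$, $N$, and $\theta$. If $L_P\not\equiv0$, no other triple of exponents is possible.
\end{conjecture}

We will work with a larger class of curves. For $1\leq j\leq d-1$, let $L_P^j$ be the Wronskian of $P_1',\ldots,P_j'$, so that $L_P^{d-1}=L_P$.

\begin{definition} \label{D:admissible}
A $C^{d-1}$ curve $P:I\to\R^{d-1}$ is \emph{$N$-admissible} if, apart from finitely many points, $I$ is the union of at most $N$ intervals with the following property. On each interval, in some linear coordinates on $\R^{d-1}$ (which may depend on the interval), $L_P^1,\ldots,L_P^{d-2}$ do not vanish and $L_P$ does not change sign.
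\end{definition}

For instance, $(t,\ldots,t^{d-2},\phi(t))$ is $1$-admissible whenever $\phi^{(d-1)}\geq0$; when $d=3$ this covers the graph of every $C^2$ convex function, however flat. The curve $(t^{a_1},\ldots,t^{a_{d-1}})$, $t>0$, is $1$-admissible for all distinct nonzero real $a_i$. Our main result is the following.

\begin{theorem} \label{T:main}
Let $d\geq3$ and let $P$ be $N$-admissible. Then
\begin{equation} \label{E:endpoint}
\|X^Pf\|_{L^{p_1}(L^{r_1,p_1};d\lambda)}\leq C_dN^{\frac1{p_1}}\|f\|_{L^{p_1}},
\end{equation}
and for every $0\leq\theta\leq1$,
\begin{equation} \label{E:segment}
\|X^Pf\|_{L^{q_\theta}(L^{r_\theta};d\lambda)}\leq C_dN^{\frac1{q_\theta}}\|f\|_{L^{p_\theta}}.
\end{equation}
The constant $C_d$ depends only on $d$.
\end{theorem}

\begin{corollary} \label{C:polynomial}
Conjecture~\ref{conjecture} is true. More precisely, \eqref{E:endpoint} and \eqref{E:segment} hold for all polynomial curves of degree $N\geq1$.
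\end{corollary}

Proposition~\ref{P:optimality} shows that the inner Lorentz exponent in \eqref{E:endpoint} and the powers of $N$ cannot be lowered. The local conjecture also follows, including the case of equality in \eqref{E:pqr3}.

\begin{corollary} \label{C:local}
Let $I$ be compact, let $P\in C^{d-1}(I;\R^{d-1})$ have $L_P\neq0$ on $I$, and set $X^P_{\rm loc}f(t,y)=\int_{-1}^1f(s,y+sP(t))\,ds$. If $1\leq p,q,r\leq\infty$ satisfy \eqref{E:pqr1}--\eqref{E:pqr3} and $p\leq r$, then $X^P_{\rm loc}$ maps $L^p$ into $L^q(I;L^r)$. If $y$ is also confined to a bounded set, the condition $p\leq r$ may be dropped.
\end{corollary}

We now describe earlier work. For the moment curve, the local bounds with strict inequality in \eqref{E:pqr1}--\eqref{E:pqr3} are due to Wolff \cite{Wolff} for $d=3$, to Erdo\u{g}an \cite{Erdogan} for $d=4,5$, and to Christ and Erdo\u{g}an \cite{CE} in general. The last article also contains the restricted weak type bound at $\theta=1$. Laghi \cite{Laghi} proved the strong type bound at the value $\theta_0=\frac{(d+2)(d-1)}{d(d+1)}$, for which $q_{\theta_0}=r_{\theta_0}$. The closest result to ours is that of Dendrinos and Stovall \cite{DS12}, which gives \eqref{E:segment} for polynomials and $\theta<1$, with an unspecified dependence on $N$ and $\theta$. More recently, Biswas \cite{Biswas} obtained Lorentz space refinements and the existence of extremizers for the moment curve when $\theta<1$; he records the case $\theta=1$ as open.

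Less was known for curves of finite smoothness. In \cite{DS15}, the restricted weak type bound at $\theta_0$ is proved under log-concavity hypotheses on products of powers of the $L_P^j$. The examples there, such as the helix, show that a hypothesis on $L_P$ alone is not enough.

The estimates of \cite{CE,DS12,DS15,Laghi} rest on Christ's method of refinements. We use instead the visibility lemma of Guth \cite{Guth} (see also \cite{CV,Zhang}), in a continuous form due to Gressman \cite{Gressman}. The idea of bounding Radon-like transforms with this lemma is Gressman's. He used it to reduce unmixed estimates on a scaling line to a testing condition, and to prove a restricted strong type mixed-norm bound for convolution with the paraboloid. Here the lemma is applied in $\R^{d-1}$, separately for each direction $t$, and is combined with a symmetrization in pairs of directions. It is the only result that we use without proof, apart from textbook facts.

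\subsection*{Outline of proof} In Section~\ref{S:Preliminaries} we deduce the other assertions from \eqref{E:endpoint} and prove their optimality. Section~\ref{S:Geometry} contains some affine isoperimetric inequalities for admissible curves. In Section~\ref{S:Maximal} we use these to bound a maximal fractional integral along the curve, in which the supremum is taken over all volume preserving linear maps. In Section~\ref{S:Strong} the visibility lemma attaches such a map to each line. Two lines through a point then give two weights, and their geometric mean controls the adjoint of $X^P$ by H\"older's inequality.

\subsection*{Notation} We set
$$
n=d-1,\qquad\sigma=\tfrac{n(n+1)}2,\qquad\tau=\tfrac n\sigma=\tfrac2{n+1},\qquad\kappa=\tfrac\tau{1-\tau}=\tfrac2{n-1}.
$$
The hypothesis $d\geq3$ says that $\tau<1$. Unless otherwise indicated, the constants implicit in $\lesssim$ and $\sim$ depend only on $d$. A \emph{body} is a nonempty bounded open convex set $K\subset\R^n$ with $K=-K$. Its norm is $\|\cdot\|_K$, and we put $\Delta(K)=|K|^{1/\sigma}$, so that $\Delta(\rho K)=\rho^\tau\Delta(K)$. The letter $J$, with or without decoration, denotes a compact interval of positive length. We write $\avg_J$ for the mean over $J$, and $K_J$ for the interior of the convex hull of $P(J)-P(J)$.

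\section{Preliminary considerations} \label{S:Preliminaries}

We first check that everything follows from the endpoint.

\begin{lemma} \label{L:interpolation}
Inequality \eqref{E:endpoint} implies \eqref{E:segment}.
\end{lemma}

\begin{proof}
The case $\theta=0$ is Fubini's theorem, and the case $\theta=1$ follows from the inclusion $L^{r_1,p_1}\subset L^{r_1}$. For $0<\theta<1$ and $f\geq0$, H\"older's inequality gives
$$
X^Pf\leq\bigl(X^P(f^{p_\theta})\bigr)^{1-\theta}\bigl(X^P(f^{p_\theta/p_1})\bigr)^\theta.
$$
Apply H\"older's inequality in $y$ and use the two extreme cases, noting that $\theta/p_1=1/q_\theta$.
\end{proof}

With $\gamma=p^{-1}-r^{-1}$, the conditions \eqref{E:pqr1}--\eqref{E:pqr3} read, in order,
\begin{equation} \label{E:gamma}
p^{-1}+n\gamma\leq1,\qquad\sigma\gamma\leq q^{-1},\qquad\sigma\gamma\leq p^{-1}.
\end{equation}
At $(p_1,q_1,r_1)$ all three are equalities, and $\gamma=(\sigma+n)^{-1}$.

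\begin{proof}[Proof of Corollaries~\ref{C:polynomial} and~\ref{C:local}, given Theorem~\ref{T:main}]
Let $P$ be a polynomial of degree $N$. We may assume that $L_P\not\equiv0$. The Wronskian of a family of polynomials vanishes identically exactly when the family is linearly dependent, so no $L_P^j$ vanishes identically. Since $\deg L_P^j\leq nN$, the curve is $(n^2N+1)$-admissible. This proves Corollary~\ref{C:polynomial}, except for the necessity of the exponents, which is Proposition~\ref{P:optimality}(i) below.

Now let $P$ be as in Corollary~\ref{C:local}. Near any $t_0\in I$, all the $L_P^j$ are nonzero in the basis $P'(t_0),\ldots,P^{(n)}(t_0)$. By compactness $P$ is $N$-admissible for some $N$, and $d\lambda$ is comparable to $dt$. Thus $X^P_{\rm loc}$ maps $L^{p_1}$ into $L^{q_1}(L^{r_1})$. By Minkowski's inequality it also maps $L^a$ into $L^\infty(L^a)$ for $1\leq a\leq\infty$, which proves the last sentence of the corollary when $r<p$.

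Suppose that $\gamma\geq0$ and that \eqref{E:gamma} holds. Then $\theta:=(\sigma+n)\gamma\in[0,1]$ and $0\leq p^{-1}-\sigma\gamma\leq1-\theta$. Choose $a\in[1,\infty]$ with $(1-\theta)a^{-1}=p^{-1}-\sigma\gamma$. Interpolating as in Lemma~\ref{L:interpolation}, we obtain the bound with reciprocal exponents $(p^{-1},\sigma\gamma,r^{-1})$. Since $q^{-1}\geq\sigma\gamma$ and $I$ is bounded, we are done.
\end{proof}

The next proposition uses only the usual Knapp examples. Part (i) is already indicated in \cite{DS12}.

\begin{proposition} \label{P:optimality}
Let $P:\R\to\R^n$ be a polynomial with $L_P\not\equiv0$.

\emph{(i)} If $X^P$ maps $L^p$ into $L^q(L^r;d\lambda)$, then $(p,q,r)=(p_\theta,q_\theta,r_\theta)$ for some $\theta\in[0,1]$.

\emph{(ii)} If $X^P$ maps $L^{p_1}$ into $L^{p_1}(L^{r_1,a};d\lambda)$, then $a\geq p_1$.

\emph{(iii)} For each $N\geq1$ there is a polynomial curve of degree $nN$ for which the best constant in \eqref{E:segment} is $\gtrsim N^{1/q_\theta}$.
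\end{proposition}

\begin{proof}
In (i) and (ii), constants may depend on $P$ and the exponents. We claim that $\Delta(K_J)\lesssim\lambda(J)$ for all $J$. By affine changes in the domain and range, and John's theorem, we may assume that $J=[0,1]$, $P(0)=0$, and $B(0,1)\subset K_J\subset B(0,\sqrt n)$. The polynomials of bounded degree with these properties form a compact set. None lies in a hyperplane, so $\lambda([0,1])$ is positive, hence bounded below, on this set. This proves the claim.

Given $J$, choose $t_J\in J$ and a body $K\supset K_J$ with $|K|\sim\lambda(J)^\sigma$. For $\rho>0$ let
$$
E_{J,\rho}=\{(s,sP(t_J)+u):|s|\leq\rho,\ u\in2\rho K\}.
$$
Then $|E_{J,\rho}|\sim\rho^d\lambda(J)^\sigma$, and $X^P\chi_{E_{J,\rho}}\geq2\rho$ on $J\times\rho K$. The bound in (i) therefore gives
$$
\rho^{1-\frac1p-n\gamma}\lambda(J)^{\frac1q-\sigma\gamma}\lesssim1.
$$
Both $\rho$ and $\lambda(J)$ range over $(0,\infty)$, so the first two conditions in \eqref{E:gamma} are equalities. Testing on the union of the sets $E_{J,1}$ for $\ell$ disjoint intervals with $\lambda(J)=1$, we find that $\ell^{1/q}\lesssim\ell^{1/p}$ for all $\ell$. This gives the third condition.

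For (ii), fix $J$ and let $f=\sum_{k=1}^\ell2^{-kd/p_1}\chi_{E_{J,2^k}}$, so that $\|f\|_{p_1}\sim\ell^{1/p_1}$. On $J\times2^kK$ we have $X^Pf\gtrsim2^{-kn/r_1}$. Hence $\|X^Pf(t,\cdot)\|_{L^{r_1,a}}\gtrsim\ell^{1/a}$ for $t\in J$, and $a\geq p_1$.

For (iii), compose $P_0$ with the Chebyshev polynomial of degree $N$. The resulting curve traverses $P_0([-1,1])$ exactly $N$ times, and affine arclength is independent of the parametrization.
\end{proof}

\section{Geometric estimates} \label{S:Geometry}

The following proposition contains all that we need to know about the curve. Inequality \eqref{E:oberlin} is the affine curvature condition of Oberlin \cite{Oberlin}. The induction, in which one divides by $P_1'$ and differentiates, is the classical one for Chebyshev systems.

\begin{proposition} \label{P:geometry}
Let $n\geq1$ and $P\in C^n(I;\R^n)$, and suppose that $L_P^1,\ldots,L_P^n$ do not vanish on $I$. Then $\xi\cdot P'$ has at most $n-1$ zeros for each $\xi\neq0$. For every body $K$ and every $v\in\R^n$,
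\begin{gather}
\label{E:length} \int_{P^{-1}(v+K)}\|P'\|_K\,dt\lesssim1,\\
\label{E:tangent} \int_I|L_P|^{\frac\kappa n}\|P'\|_K^{-\kappa}\,dt\lesssim|K|^{\frac\kappa n}\qquad(n\geq2),\\
\label{E:oberlin} \lambda\bigl(P^{-1}(v+K)\bigr)\lesssim\Delta(K).
\end{gather}
\end{proposition}

\begin{proof}
When $n=1$, $P$ is strictly monotone, $d\lambda=|P'|\,dt$, and the assertions are clear. Let $n\geq2$ and assume the result in dimension $n-1$. Write $P'=P_1'\cdot(1,R)$, where $R\in C^{n-1}(I;\R^{n-1})$. By the homogeneity of Wronskians,
$$
L_P^{j+1}=(P_1')^{j+1}L_R^j,\qquad1\leq j\leq n-1,
$$
so the inductive hypothesis applies to $R$. If $\xi=(\xi_1,\xi')\neq0$, then $\xi\cdot P'=P_1'(\xi_1+\xi'\cdot R)$. This has no zeros when $\xi'=0$, and otherwise at most $n-1$ zeros by Rolle's theorem.

By John's theorem, it suffices to prove \eqref{E:length} for a parallelepiped $K=\{u:|\xi_i\cdot u|<1,\ 1\leq i\leq n\}$. Each $\xi_i\cdot P$ is monotone on each of at most $n$ intervals covering $I$, so the integral of $|\xi_i\cdot P'|$ over $P^{-1}(v+K)$ is at most $2n$. Summing over $i$ gives \eqref{E:length}.

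For \eqref{E:tangent} we may take $K$ to be an ellipsoid. Completing the square,
$$
\|(1,u)\|_K^2=h^2+\|u-u_0\|_{K_0}^2,\qquad|K|\sim|K_0|/h,
$$
for some $h>0$, some $u_0\in\R^{n-1}$, and some ellipsoid $K_0\subset\R^{n-1}$. The powers of $P_1'$ in the integrand of \eqref{E:tangent} cancel, and $|L_R|^{\kappa/n}\,dt$ is the affine arclength $d\lambda_R$ of $R$. By \eqref{E:oberlin} for $R$, the integral is
$$
\int_I\|(1,R)\|_K^{-\kappa}\,d\lambda_R\lesssim\sum_{j\geq0}(2^jh)^{-\kappa}\bigl((2^jh)^{n-1}|K_0|\bigr)^{\frac\kappa n}\lesssim(|K_0|/h)^{\frac\kappa n}.
$$
Finally,
$$
|L_P|^{\frac1\sigma}=\|P'\|_K^\tau\bigl(|L_P|^{\frac\kappa n}\|P'\|_K^{-\kappa}\bigr)^{1-\tau},
$$
so \eqref{E:oberlin} follows from \eqref{E:length}, \eqref{E:tangent}, and H\"older's inequality.
\end{proof}

\begin{lemma} \label{L:reductions}
It suffices to prove \eqref{E:endpoint} when $N=1$, $I$ is compact, $L_P^1,\ldots,L_P^n$ do not vanish on $I$, and $f$ is nonnegative and continuous with compact support.
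\end{lemma}

\begin{proof}
The $p_1$-th power of the left side of \eqref{E:endpoint} is an integral over $I$. We may therefore treat the intervals of Definition~\ref{D:admissible} separately, and exhaust each by compact intervals. The change of coordinates may be taken to preserve volume, and then it does not affect \eqref{E:endpoint}. After a reflection, $L_P\geq0$. Every $f\in L^{p_1}$ is dominated by a lower semicontinuous function of almost the same norm, so by monotone convergence we may take $0\leq f\in C_c(\R^d)$.

It remains to remove the zeros of $L_P$. The equation $L_{(P_1,\ldots,P_{n-1},\phi)}=1$ is a linear differential equation for $\phi$ with continuous coefficients and leading coefficient $L_P^{n-1}\neq0$. Let $\phi\in C^n(I)$ be a solution, and put $P^\eps=P+(0,\ldots,0,\eps\phi)$. Then $L_{P^\eps}^j=L_P^j$ for $j<n$, and $L_{P^\eps}=L_P+\eps>0$. As $\eps\searrow0$, $X^{P^\eps}f\to X^Pf$ pointwise, so the estimate for $P$ follows from that for $P^\eps$ by Fatou's lemma.
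\end{proof}

These reductions remain in force for the rest of the article. We also reparametrize by affine arclength, so that $\lambda$ is Lebesgue measure on $I$ and $P$ is $C^1$. By Proposition~\ref{P:geometry}, $P$ is injective, it meets each hyperplane at most $n$ times, and it satisfies \eqref{E:length}. The other two inequalities become
\begin{gather}
\label{E:tangent2} \int_I\|P'\|_K^{-\kappa}\,dt\lesssim\Delta(K)^{1+\kappa},\\
\label{E:oberlin2} |P^{-1}(v+K)|\lesssim\Delta(K).
\end{gather}
In particular, each $K_J$ is a body and $|J|\lesssim\Delta(K_J)$.

\section{The maximal function bounds} \label{S:Maximal}

For a function $\phi$ on $I$, define
$$
\scriptM\phi(t)=\sup_{|\det B|=1}\int_I\bigl|B(P(t')-P(t))\bigr|^{-\tau}|\phi(t')|\,dt',
$$
where $B$ ranges over real $n\times n$ matrices. By Fatou's lemma, $\scriptM\phi$ is lower semicontinuous. The purpose of this section is to prove the following.

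\begin{proposition} \label{P:maximal}
If $3d<a<\infty$, then $\|\scriptM\phi\|_{L^a(I)}\leq C_{a,d}\|\phi\|_{L^a(I)}$.
\end{proposition}

The exponent $\tau$ is critical: \eqref{E:oberlin2} bounds the contribution of each dyadic value of $|B(P(t')-P(t))|$, but does not allow us to sum. We will show that for most $t$, \eqref{E:oberlin2} cannot be nearly sharp for two very different dilates of one body centered at $P(t)$.

Let $0<\eps\leq1$. For $t\in I$, $J\subset I$, and a body $K$, we say that $(t,J,K)$ is \emph{$\eps$-dense} if
$$
P(J)\subset P(t)+K\quad\text{and}\quad|J|\geq\eps\Delta(K).
$$
We do not require $t$ to lie in $J$. For an integer $i\geq0$, let $T_{\eps,i}\phi(t)$ be the supremum of $\avg_J|\phi|$ over all $J$ for which there exist $K$ and $J_1$ such that
\begin{equation} \label{E:two scales}
(t,J,K)\text{ and }(t,J_1,2^{-i}K)\text{ are both $\eps$-dense.}
\end{equation}
The supremum of the empty set is $0$. Since $J$ and $J_1$ are compact and $K$ is open, $T_{\eps,i}\phi$ is lower semicontinuous. When $i=0$ we may take $J_1=J$, so the second condition in \eqref{E:two scales} is redundant.

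\begin{lemma} \label{L:weak}
For all $\alpha>0$,
$$
|\{T_{\eps,i}\phi>\alpha\}|\lesssim\eps^{-3d}2^{-i\tau(1-\tau)}\alpha^{-1}\|\phi\|_{L^1}.
$$
\end{lemma}

We postpone the proof and first derive the proposition.

\begin{proof}[Proof of Proposition~\ref{P:maximal}]
Fix $t$ and $B$. For $j\in\Z$, let
$$
K_j=\{u:|Bu|_\infty<2^{j+1}\},\qquad E_j=\{t'\in I:|B(P(t')-P(t))|_\infty\leq2^j\}.
$$
Then $\Delta(K_j)\sim2^{j\tau}$, and
\begin{equation} \label{E:dyadic}
\int_I|B(P(t')-P(t))|^{-\tau}|\phi(t')|\,dt'\lesssim\sum_j\Delta(K_j)^{-1}\int_{E_j}|\phi|.
\end{equation}
The curve meets each of the $2n$ bounding hyperplanes at most $n$ times, so $E_j$ has $O(1)$ components. For a component $J$ of positive length, let $\eps(j,J)$ be the largest $\eps\in\{1,\frac12,\frac14,\ldots\}$ for which $(t,J,K_j)$ is $\eps$-dense. By \eqref{E:oberlin2}, $|J|\sim\eps(j,J)\Delta(K_j)$, so this component contributes $\lesssim\eps(j,J)\avg_J|\phi|$ to \eqref{E:dyadic}.

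Consider any finite partial sum in \eqref{E:dyadic}. Among its pairs $(j,J)$ with a given value $\eps(j,J)=\eps$, choose a pair $(j_1,J_1)$ with $j_1$ least. Every such pair $(j,J)$ satisfies \eqref{E:two scales} with $K=K_j$ and $i=j-j_1$. It follows that
$$
\scriptM\phi\lesssim\sum_{\eps\in\{1,\frac12,\ldots\}}\sum_{i\geq0}\eps\,T_{\eps,i}\phi.
$$
Each $T_{\eps,i}$ is sublinear and has norm at most $1$ on $L^\infty$. By Lemma~\ref{L:weak} and Marcinkiewicz interpolation, its norm on $L^a$ is at most $C_{a,d}(\eps^{-3d}2^{-i\tau(1-\tau)})^{1/a}$. The series converges because $a>3d$.
\end{proof}

The proof of Lemma~\ref{L:weak} uses a covering lemma.

\begin{lemma} \label{L:covering}
\emph{(i)} If $(t,J,K)$ is $\eps$-dense, $J'\subset J$, and $|J'|\geq\frac14|J|$, then
$$
K\subset C_d\eps^{-\sigma}K_{J'}\quad\text{and}\quad|J'|\geq\tfrac\eps8\Delta(K_{J'}).
$$

\emph{(ii)} Let $U\subset I$ be measurable. There are countably many bodies $K^\nu$ and points $v_\nu$ such that
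$$
\sum_\nu\Delta(K^\nu)\lesssim\eps^{-d}|U|,
$$
and such that whenever $(t,J,K)$ is $\eps$-dense and $J\subset U$, we have $P(t)+K\subset v_\nu+K^\nu$ for some $\nu$.
\end{lemma}

\begin{proof}
For bodies $K'\subset K''$ we have $K''\subset C_d(|K''|/|K'|)K'$. Indeed, we may normalize $K'$ to be comparable to the unit ball, and then the convex hull of $K'$ and a point $u$ has volume $\gtrsim|u|$. In (i), $K_{J'}\subset2K$, while $\Delta(K_{J'})\gtrsim|J'|\gtrsim\eps\Delta(K)$. This gives the first assertion. The second holds because $\Delta(K_{J'})\leq2\Delta(K)$.

For (ii), call a closed dyadic subinterval $J'$ of $I$ good if $J'\subset U$ and $|J'|\geq\frac\eps8\Delta(K_{J'})$. The maximal good intervals $J_\nu$ have disjoint interiors. Choose $v_\nu\in P(J_\nu)$, and let $K^\nu=C\eps^{-\sigma}K_{J_\nu}$, where $C$ is a large dimensional constant. Since $\sigma\tau=n$,
$$
\sum_\nu\Delta(K^\nu)\lesssim\eps^{-n}\sum_\nu\Delta(K_{J_\nu})\lesssim\eps^{-n-1}|U|.
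$$
If $(t,J,K)$ is $\eps$-dense and $J\subset U$, then $J$ contains a dyadic interval $J'$ with $|J'|\geq\frac14|J|$. By (i), $J'$ is good, so $J'\subset J_\nu$ for some $\nu$, and $K\subset C_d\eps^{-\sigma}K_{J_\nu}$. For any $t'\in J'$,
$$
P(t)+K\subset P(t')+2K\subset v_\nu+2K_{J_\nu}+2K\subset v_\nu+K^\nu.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:weak}]
Let $U$ be the union of all $J\subset I$ with $\avg_J|\phi|>\alpha$. By the Hardy--Littlewood maximal theorem, $|U|\lesssim\alpha^{-1}\|\phi\|_1$. Apply Lemma~\ref{L:covering}(ii), and put $S_\nu=P^{-1}(v_\nu+K^\nu)$. If $T_{\eps,i}\phi(t)>\alpha$, then there are $J\subset U$, $J_1$, and $K$ satisfying \eqref{E:two scales}, and there is a $\nu$ such that $S_\nu$ contains $t$, $J$, and $J_1$. Since $|S_\nu|\lesssim\Delta(K^\nu)$ by \eqref{E:oberlin2}, we have already proved that
\begin{equation} \label{E:weak zero}
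|\{T_{\eps,0}\phi>\alpha\}|\lesssim\eps^{-d}\alpha^{-1}\|\phi\|_1.
\end{equation}

To gain a power of $2^{-i}$, we compare the mean speeds of the curve on $J$ and $J_1$. Define
$$
\psi_\nu=\Delta(K^\nu)\|P'\|_{K^\nu},\qquad\phi_\nu=(\psi_\nu+\psi_\nu^{-\kappa})\chi_{S_\nu}.
$$
By \eqref{E:length} and \eqref{E:tangent2},
\begin{equation} \label{E:phi nu}
\|\phi_\nu\|_1\lesssim\Delta(K^\nu).
\end{equation}
Let $t,J,J_1,K,\nu$ be as above, and set $\rho=\sup_{u\in K}\|u\|_{K^\nu}$. Lemma~\ref{L:covering}(i) with $J'=J$ gives
$$
\rho\lesssim\eps^{-\sigma}\sup_{u\in K_J}\|u\|_{K^\nu}\leq\eps^{-\sigma}\int_J\|P'\|_{K^\nu}.
$$
On the other hand, \eqref{E:length} for the body $2^{-i}K$ gives
$$
\int_{J_1}\|P'\|_{K^\nu}\leq2^{-i}\rho\int_{J_1}\|P'\|_{2^{-i}K}\lesssim2^{-i}\rho.
$$
Moreover, $|J_1|\geq\eps2^{-i\tau}\Delta(K)\gtrsim\eps2^{-i\tau}|J|$ by \eqref{E:oberlin2}. Combining these three inequalities,
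\begin{equation} \label{E:speeds}
\avg_{J_1}\psi_\nu\lesssim\eps^{-\sigma-1}2^{-i(1-\tau)}\avg_J\psi_\nu.
\end{equation}

Let $b=T_{\eps,0}\phi_\nu(t)$. Both triples in \eqref{E:two scales} are $\eps$-dense, so $\avg_J\psi_\nu\leq b$ and $\avg_{J_1}\psi_\nu^{-\kappa}\leq b$. By Jensen's inequality, the latter implies that $\avg_{J_1}\psi_\nu\geq b^{-1/\kappa}$. Since $1+\kappa^{-1}=\tau^{-1}$ and $(\sigma+1)\tau\leq d$, \eqref{E:speeds} yields
$$
T_{\eps,0}\phi_\nu(t)\gtrsim\eps^d2^{i\tau(1-\tau)}.
$$
We now apply \eqref{E:weak zero} to each $\phi_\nu$ and use \eqref{E:phi nu}:
$$
|\{T_{\eps,i}\phi>\alpha\}|\lesssim\eps^{-2d}2^{-i\tau(1-\tau)}\sum_\nu\Delta(K^\nu)\lesssim\eps^{-3d}2^{-i\tau(1-\tau)}|U|.\qedhere
$$
\end{proof}

\section{The strong type bound} \label{S:Strong}

In this section we write $X=X^P$, $p=p_1$, and $r=r_1$. Then
$$
p'=1+\tfrac1\tau,\qquad\tfrac{p'}{r'}=1+\tfrac1n,\qquad X^*g(s,x)=\int_Ig(t,x-sP(t))\,dt.
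$$
We need the following form of the visibility lemma.

\begin{theorem}[{\cite[Lemma 1]{Gressman}}] \label{T:visibility}
Let $F\subset\R^n$ be a bounded Borel set. There are a Borel set $\tilde F\subset F$ with $|F\setminus\tilde F|=0$ and a Borel map $B$ from $\tilde F$ to the $n\times n$ matrices of determinant $\pm1$ such that for all $y,v\in\R^n$,
\begin{equation} \label{E:visibility}
\int_{\{s\,:\,y+sv\in\tilde F\}}|B(y+sv)v|\,ds\leq C_n|F|^{\frac1n}.
\end{equation}
\end{theorem}

In the notation of \cite{Gressman}, this is the case in which $\psi=\chi_F$, $k=n-1$, and $\pi$ is an affine map whose zero set is the line $y+\R v$. The matrix $B$ is the inverse of the matrix with columns $\omega_1,\ldots,\omega_n$ provided there. By Cramer's rule, $\|d\pi\|_\omega/\|d\pi\|=|Bv|/|v|$, so the integral of that lemma dominates the one in \eqref{E:visibility} when $\tilde F=F\cap\{\tilde\psi=1\}$.

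We call $g$ \emph{elementary} if it is a finite sum $g=\sum_k2^k\chi_{F_k}$, where the $F_k\subset I\times\R^n$ are disjoint bounded Borel sets whose slices $F_k(t)=\{y:(t,y)\in F_k\}$ are constant in $t$ on each interval of some finite partition of $I$. For such $g$, let
$$
m_k(t)=|F_k(t)|,\qquad W_k(t)=2^{kp'}m_k(t)^{1+\frac1n}.
$$
The usual description of Lorentz norms gives $\|g(t,\cdot)\|_{L^{r',p'}}^{p'}\sim\sum_kW_k(t)$.

\begin{proposition} \label{P:dual}
If $g$ is elementary, then $\int_{\R^d}(X^*g)^{p'}\lesssim\sum_k\|W_k\|_{L^1(I)}$.
\end{proposition}

This proposition completes the proof of Theorem~\ref{T:main}. Indeed, the dual of $L^p(L^{r,p})$ is $L^{p'}(L^{r',p'})$, with equivalent norms. Finite linear combinations of indicators of products of intervals and bounded Borel sets are dense in the latter space. The absolute value of such a function becomes elementary when its nonzero values are rounded up to powers of $2$. For $0\leq f\in C_c(\R^d)$, $Xf$ is bounded with compact support, so its norm is comparable to the supremum of $\langle Xf,g\rangle=\langle f,X^*g\rangle$ over elementary $g$ of norm at most $1$. Thus \eqref{E:endpoint} follows from H\"older's inequality and Lemma~\ref{L:reductions}.

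We turn to the proposition. Apply Theorem~\ref{T:visibility} to each of the finitely many slices $F_k(t)$. Removing null sets from the slices changes $X^*g$ only on a null set. We may therefore assume that every nonempty slice has positive measure and equals its subset $\tilde F$. This gives a Borel matrix field $B(t,y)$ on $\bigcup_kF_k$ such that \eqref{E:visibility} holds for $B(t,\cdot)$ on each $F_k(t)$.

Given $z=(s,x)\in\R^d$ and distinct $t,t'\in I$, put
$$
y=x-sP(t),\qquad y'=x-sP(t').
$$
All integrals below are restricted to those $(z,t,t')$ for which $(t,y)\in F_k$ and $(t',y')\in F_{k'}$ for some $k,k'$, which are then unique. On this set we define positive quantities
\begin{gather*}
h=g(t,y)=2^k,\qquad h'=g(t',y')=2^{k'},\qquad w=2^{-|k-k'|},\\
H=|B(t,y)(P(t')-P(t))|,\qquad H'=|B(t',y')(P(t)-P(t'))|.
\end{gather*}
Interchanging $t$ and $t'$ interchanges the primed and unprimed quantities. Fix
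$$
\delta=\frac1{4d},\qquad\eta=\frac{\delta(1-\tau)}{4\tau},
$$
and define
$$
A(z)=\iint w^\eta(hh')^{\frac{p'}2}(HH')^{\frac{1-\tau}2}\,dt\,dt'.
$$
By Proposition~\ref{P:maximal} and H\"older's inequality, for nonnegative $\phi_1,\phi_2$ and $\beta\in\{\delta,\frac\delta2\}$,
\begin{equation} \label{E:M form}
\int_I\phi_1^{1-\beta}\scriptM(\phi_2^\beta)\lesssim\|\phi_1\|_1^{1-\beta}\|\phi_2\|_1^\beta.
\end{equation}
Proposition~\ref{P:dual} is an immediate consequence of the next two lemmas.

\begin{lemma} \label{L:upper}
We have $\int_{\R^d}A(z)\,dz\lesssim\sum_k\|W_k\|_1$.
\end{lemma}

\begin{lemma} \label{L:lower}
For every $z\in\R^d$, $X^*g(z)^{p'}\lesssim A(z)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{L:upper}]
Consider the asymmetric function
$$
\Phi(z,t,t')=w^\eta\,W_k(t)^\delta\,W_{k'}(t')^{1-\delta}\,\frac H{m_k(t)^{1/n}}\,\frac{(H')^{-\tau}}{m_{k'}(t')}.
$$
In the product $\Phi(z,t,t')\Phi(z,t',t)$ the measures of the slices cancel, and we find that
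$$
\sqrt{\Phi(z,t,t')\Phi(z,t',t)}=w^\eta(hh')^{\frac{p'}2}(HH')^{\frac{1-\tau}2}.
$$
By the arithmetic-geometric mean inequality and symmetry, $A(z)\leq\iint\Phi\,dt\,dt'$.

Fix $k,k'$, and consider the corresponding part of $\iiint\Phi\,dz\,dt\,dt'$. For fixed $t,t'$, use $(s,y')$ as coordinates in place of $z$; the Jacobian is $1$. In these coordinates $H'$ does not depend on $s$, and
$$
y=y'+sv,\qquad H=|B(t,y'+sv)v|,\qquad v=P(t')-P(t).
$$
By \eqref{E:visibility}, the integral of $H$ over $\{s:y\in F_k(t)\}$ is $\lesssim m_k(t)^{1/n}$. Next we integrate in $t$. Since $B(t',y')$ does not depend on $t$,
$$
\int_IW_k(t)^\delta(H')^{-\tau}\,dt\leq\scriptM(W_k^\delta)(t').
$$
The integration over $y'\in F_{k'}(t')$ then cancels the factor $m_{k'}(t')^{-1}$. Integrating in $t'$, summing, and using \eqref{E:M form}, we obtain
\begin{align*}
\int_{\R^d}A&\lesssim\sum_{k,k'}2^{-\eta|k-k'|}\int_IW_{k'}^{1-\delta}\scriptM(W_k^\delta)\\
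&\lesssim\sum_{k,k'}2^{-\eta|k-k'|}\|W_{k'}\|_1^{1-\delta}\|W_k\|_1^\delta\lesssim\sum_k\|W_k\|_1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:lower}]
Fix $z=(s,x)$, and let $\phi(t)=g(t,x-sP(t))$ and $G=X^*g(z)=\|\phi\|_1<\infty$. Thus $h=\phi(t)$ and $h'=\phi(t')$. Because $p'\tau=1+\tau$ and $\eta\tau=\frac\delta4(1-\tau)$,
$$
hh'=\Bigl(w^\eta(hh')^{\frac{p'}2}(HH')^{\frac{1-\tau}2}\Bigr)^\tau\Bigl(w^{-\frac\delta4}(hh')^{\frac12}(HH')^{-\frac\tau2}\Bigr)^{1-\tau}.
$$
By H\"older's inequality,
\begin{equation} \label{E:holder}
G^2=\iint hh'\,dt\,dt'\leq A(z)^\tau D^{1-\tau},
\end{equation}
where
$$
D=\iint w^{-\frac\delta4}(hh')^{\frac12}(HH')^{-\frac\tau2}\,dt\,dt'.
$$
Now $w^{-1}=\max(h/h',h'/h)$. By symmetry and the Cauchy--Schwarz inequality,
\begin{align*}
D&\leq2\iint h^{\frac12+\frac\delta4}(h')^{\frac12-\frac\delta4}(HH')^{-\frac\tau2}\\
&\leq2\Bigl(\iint h^{1-\frac\delta2}(h')^{\frac\delta2}H^{-\tau}\Bigr)^{\frac12}\Bigl(\iint(h')^{1-\delta}h^\delta(H')^{-\tau}\Bigr)^{\frac12}.
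\end{align*}
With $z$ fixed, the matrix in $H$ depends only on $t$, and the matrix in $H'$ depends only on $t'$. Therefore, by \eqref{E:M form},
$$
D\leq2\Bigl(\int_I\phi^{1-\frac\delta2}\scriptM(\phi^{\frac\delta2})\Bigr)^{\frac12}\Bigl(\int_I\phi^{1-\delta}\scriptM(\phi^\delta)\Bigr)^{\frac12}\lesssim G.
$$
Inserting this in \eqref{E:holder} gives $G^{1+\tau}\lesssim A(z)^\tau$, that is, $G^{p'}\lesssim A(z)$. This proves the lemma, and with it Theorem~\ref{T:main}.
\end{proof}

\end{document}
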